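\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small-set expansion in polar geometries]{Small-set expansion in polar geometries: forms, Lagrangians, and isotropic Grassmannians}
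\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the expansion theorem of Khot, Minzer and Safra from Grassmann graphs to the Grassmannians of isotropic subspaces of all finite classical polar spaces, including all dual polar graphs. If a set has density at most $\eps$ in every \emph{zoom} of order at most $r$, then a random step stays in it with probability at most about $q^{-r-1}+q^{41r^2}\eps^{1/3}$. The term $q^{-r-1}$ is best possible. The proof passes from spaces of forms to Lagrangian geometries, and from these to arbitrary isotropic subspaces.
\end{abstract}

\maketitle

\section*{Introduction: Expansion in the classical geometries}

Two facts govern the expansion of small sets in the Grassmann graph, whose vertices are the $k$-dimensional subspaces of a finite vector space:
\begin{enumerate}
\item the subspaces lying between a fixed space of small dimension and a fixed space of small codimension form a \emph{zoom}, a small set in which a random step stays with probability bounded away from zero;
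\item there is no other obstruction: every set with this property has substantial density in some zoom.
\end{enumerate}
The first is an observation. The second is the theorem of Khot, Minzer and Safra \cite{KMS}, which completed the proof of the $2$-to-$2$ Games Theorem. Both concern the general linear type. Fact (1) has an evident counterpart in orthogonal, symplectic and unitary geometry, and we prove here that so does fact (2), for isotropic subspaces of every dimension and with the exact threshold.

\subsection{Isotropic Grassmannians and their zooms}

Let $V$ be a vector space over $\F_q$ with a nonsingular form of Witt index $n$ from the following table. Here $q$ is a square in the Hermitian cases. \emph{Isotropic} will mean totally isotropic, or totally singular for a quadratic form. The parameter $e$ is defined by the fact that an isotropic $(n-1)$-space lies in $q^e+1$ isotropic $n$-spaces. The last column is explained below.

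\medskip
\begin{center}
\begin{tabular}{llll}
form on $V$ & $\dim V$ & $e$ & affine model\\ \hline
quadratic, hyperbolic & $2n$ & $0$ & alternating forms\\
quadratic, parabolic & $2n+1$ & $1$ & alternating forms\\
quadratic, elliptic & $2n+2$ & $2$ & alternating forms\\
Hermitian & $2n$ & $1/2$ & Hermitian forms\\
Hermitian & $2n+1$ & $3/2$ & Hermitian forms\\
alternating, $q$ odd & $2n$ & $1$ & symmetric forms
\end{tabular}
\end{center}
\medskip

\noindent For even $q$ the symplectic polar space is isomorphic to the parabolic one. It is covered by the second line, with zooms taken in that model.

For $1\le k\le n$, let $\cI_k$ be the set of isotropic $k$-spaces. We join $L,L'\in\cI_k$ if $\dim(L\cap L')=k-1$ and $L\not\perp L'$. For $k=n$ this is the \emph{dual polar graph}. For a nonempty set $S$ of vertices of a regular graph, $\theta(S)$ denotes the probability that a random neighbour of a random element of $S$ lies in $S$. Thus $1-\theta(S)$ is the edge expansion of $S$. A \emph{zoom} is a nonempty set
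$$
\cZ(U,W):=\{L\in\cI_k\mid U\subset L\subset W\},\qquad U\subset W\subset U^\perp ,
$$
and its \emph{order} is the codimension of $W$ in $V$. We call $S\subset \cI_k$ \emph{$(r,\eps)$-pseudorandom} if $|S\cap\cZ|\le\eps|\cZ|$ for every zoom $\cZ$ of order at most $r$.

\begin{main}
Let $r\ge1$ and $1\le k\le n$. Every nonempty $(r,\eps)$-pseudorandom set $S\subset\cI_k$ satisfies
$$
(1-q^{-k})\,\theta(S)\le q^{-r-1}+q^{41r^2}\eps^{1/3}.
$$
\end{main}

In particular, a set with $\theta(S)\ge\delta>0$ has density at least $q^{-O(r^2)}$ in a zoom of order at most $r=O(1+\log_q(1/\delta))$, whatever $n$ and $k$ are. The term $q^{-r-1}$ cannot be lowered (Proposition \ref{sharp}).

\subsection{The ``affine'' level: spaces of forms}

If the form is split, the Lagrangians transversal to a given one make up an affine space, modelled on the forms in the last column of the table. There we can use Fourier analysis. Characters are indexed by tensors, and the rank of a tensor takes the place of the degree of a monomial. We show that a pseudorandom set has little Fourier weight in low rank. Conditions of order $r$ produce tensors of rank up to $2r$, so the sharp threshold requires us to control rank $2r$ from zooms of order $r$ only.

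\subsection{The ``projective'' level: Lagrangians and linear relations}

For general $V$ and $k$ the affine parts of $\cI_k$ are non-abelian nilpotent groups. We avoid them by enlarging the space. We embed $V$ in a split space $H$, of such a size that a generic Lagrangian $M\subset H$ meets $V$ in dimension $k$. When $H=V\perp V'$, such an $M$ is a linear relation from $V$ to $V'$, and $M\cap V$ is its kernel. The map $M\mapsto M\cap V$ carries the dual polar graph of $H$ to our graph on $\cI_k$. It also turns the single condition ``$M$ contains a given subspace'' into the two conditions defining a zoom. For $k=0$ the generic relations are graphs of isometries, and we obtain a theorem on the classical groups.

\subsection{Contents}

Chapter 1 sets up Fourier analysis on spaces of forms, and Chapter 2 proves the level inequality (Theorem \ref{level}). In Chapter 3 we treat Lagrangian geometries (Theorem \ref{lagr}). Chapter 4 contains the proof of the Main Theorem, its sharpness, and a version for the down-up walk. Chapter 5 deals with the classical groups, and Chapter 6 lists what remains open.

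\subsection{Related work}

The Grassmann theorem was conjectured in \cite{DKKMS} and proved in \cite{KMS}. Ellis, Kindler and Lifshitz \cite{EKL} gave a second proof, with better bounds, through a hypercontractive inequality on spaces of linear maps in the spirit of \cite{KLLM}. Evra, Kindler and Lifshitz \cite{EvKL} strengthened it and transferred it to $\mathrm{SL}_n(q)$, using the positive density of the invertible matrices. There are analogous theorems for simplicial high-dimensional expanders \cite{BHKL,GLL}, and there is a weaker spectral theory for general expanding posets \cite{GHKLZ}. We know of no earlier analogue of the Grassmann theorem for isotropic Grassmannians or dual polar graphs.

Section 2.1 follows the method of \cite{EKL}: the Laplacians, the derivatives, and the splitting of a square according to a triple intersection are adapted from that paper. Indeed, a version of Theorem \ref{level} assuming control of order $2r$ can be deduced from \cite{EKL} by pulling back along $X\mapsto X\pm X^*$. The new ingredients are the multiplier estimates of Section 2.2, which give the correct order $r$, and the passage to isotropic subspaces in Chapter 4. The affine parts of a Lagrangian variety, and the realization of a classical group inside it, are classical; see \cite{Ner}, and \cite{BK} for a systematic treatment. Apart from standard facts on polar spaces \cite{BCN,BVM,Ta}, the proofs are self-contained.

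\begin{notation}
Norms and inner products refer to uniform probability measures; $\|f\|_C$ is the $L^2$-norm of $f$ on a subset $C$. The annihilator of $Z\subset E$ in $E^*$ is $Z^\circ$. We write $[j]=(q^j-1)/(q-1)$. The Gaussian binomial coefficients satisfy $\binom ab_q\le q^{ab}$ and $\binom ab_q<4q^{b(a-b)}$. By \emph{Witt's theorem} we mean that an isometry between two subspaces extends to the whole space, provided the (polar) sesquilinear form of the whole space is nondegenerate \cite[Ch.~7]{Ta}.
\end{notation}

\section{Fourier analysis on spaces of forms}

\subsection{Characters and supports}

Fix one of three types of forms: alternating, Hermitian, or, for odd $q$, symmetric. For a finite-dimensional $\F_q$-space $E$, let $\cA(E)$ be the additive group of forms of this type on $E$, and put $\cT(E):=\cA(E^*)$. Elements of $\cT(E)$ are called \emph{tensors}. Both groups have at most $q^{(\dim E)^2}$ elements.

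Let $\psi$ be a nontrivial additive character of $\F_q$, or of $\F_{\sqrt q}$ in the Hermitian case. The characters of $\cA(E)$ are given, in dual bases, by
$$
\chi_A(X)=\psi\Bigl(\sum\nolimits_{i,j} A_{ij}X_{ij}\Bigr),\qquad A\in\cT(E),
$$
where the sum is restricted to $i<j$ in the alternating case. A linear map $\pi:E\to E'$ induces $\pi^*:\cA(E')\to\cA(E)$ and $\pi_*:\cT(E)\to\cT(E')$, and $\chi_A(\pi^*Y)=\chi_{\pi_*A}(Y)$.

We also view a tensor as the semilinear map $A:E^*\to E$ with $\phi'(A\phi)=A(\phi',\phi)$, so that $\pi_*A=\pi A\pi^t$. Its image $U_A$ is the \emph{support} of $A$, its kernel is $U_A^\circ$, and $\rk A=\dim U_A$. We write $A/Z$ for the image of $A$ in $\cT(E/Z)$. Then
\begin{equation}\label{ranks}
\begin{gathered}
\rk(A/Z)\le\rk A\le\rk(A/Z)+2\dim Z,\\
\rk(A/Z)\le \rk A-\dim Z\quad\text{if }Z\subset U_A .
\end{gathered}
\end{equation}

A function $f=\sum_A\hat f(A)\chi_A$ has \emph{rank at most $d$} if $\hat f(A)=0$ whenever $\rk A>d$. We write $f^{\le d}$ for the orthogonal projection of $f$ onto these functions. For a function $m$ on $\cT(E)$ we put $T_mf:=\sum_A m(A)\hat f(A)\chi_A$.

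\subsection{Cells and derivatives}

The forms whose radical contains $Z$ form a subgroup $\cA_Z\cong\cA(E/Z)$. Its cosets are called \emph{cells of order} $\dim Z$. The restriction $Y\mapsto f(X+Y)$ of $f$ to the cell $X+\cA_Z$ has Fourier coefficients
\begin{equation}\label{restr}
\sum_{A/Z=B}\hat f(A)\chi_A(X),\qquad B\in\cT(E/Z).
\end{equation}
The indicator function of this cell involves only tensors with $A/Z=0$, so it has rank at most $2\dim Z$.

\begin{definition}
A function $f$ is \emph{$(r,\eps)$-global} if $\|f\|_C^2\le\eps$ for every cell $C$ of order at most $r$.
\end{definition}

\begin{definition}
The \emph{Laplacian} $\Delta_Z$ is the operator $T_m$ with $m(A)=1$ if $Z\subset U_A$ and $m(A)=0$ otherwise. For $Z\ne0$, the \emph{derivative} $D_{Z,X}g$ is the restriction of $\Delta_Zg$ to $X+\cA_Z$, viewed as a function on $\cA(E/Z)$. We denote by $I(g)$ the maximum of $\|h\|_2^2$, where $h$ runs through $g$ and all its iterated derivatives.
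\end{definition}

By \eqref{ranks}, if $g$ has rank at most $d$, then $D_{Z,X}g$ has rank at most $d-\dim Z$, and it vanishes if $\dim Z>d$. By \eqref{restr}, an iterated derivative along a flag $0=Z_0\subset Z_1\subset\dots\subset Z_t=Z$ is the restriction of $T_mg$ to a coset of $\cA_Z$, where $m$ is the indicator function of
\begin{equation}\label{flag}
\{A\mid Z_i/Z_{i-1}\subset U_{A/Z_{i-1}}\ \text{for } i=1,\dots,t\}.
\end{equation}
Tensors in this set have rank at least $\dim Z$. The set is invariant under the group $G_Z\subset\mathrm{GL}(E)$ of maps fixing $Z$ pointwise.

\section{The level inequality}

\subsection{The fourth moment}

\begin{lemma}\label{three}
Let $C=A+B$ and assume $U_A\cap U_B\cap U_C=0$. Then $C=A_1+B_1$ for tensors with $U_{A_1}\subset U_A\cap U_C$ and $U_{B_1}\subset U_B\cap U_C$.
\end{lemma}

\begin{proof}
Put $P=U_A\cap U_C$, $P'=U_B\cap U_C$ and $P''=U_A\cap U_B$. Taking annihilators in the hypothesis gives $E^*=\ker A+\ker B+\ker C$. Since $C(\ker B)\subset P$ and $C(\ker A)\subset P'$, we get $U_C=P\oplus P'$. In the same way $U_A=P\oplus P''$ and $U_B=P'\oplus P''$. The sum $P+P'+P''$ is direct, because $P''\cap U_C=0$. In a basis adapted to this sum, the $(P,P')$-blocks of $A$ and $B$ vanish, and hence so does that of $C$. Let $A_1$ and $B_1$ be the two diagonal blocks of $C$.
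\end{proof}

\begin{proposition}\label{fourth}
If $g$ has rank at most $d$, then $\|g\|_4^4\le q^{8d^2}I(g)\,\|g\|_2^2$.
\end{proposition}

\begin{proof}
We use induction on $d$, for all spaces $E$ at once. The case $d=0$ is trivial, so let $d\ge1$. For a tensor $C$ of rank at most $2d$, let $F(C)$ be the sum of $\hat g(A)\hat g(B)$ over all pairs with $A+B=C$ and $U_A\cap U_B\cap U_C=0$. Put
$$
a(A_1)^2:=\sum_{A:\ U_A\supset U_{A_1}}|\hat g(A)|^2 ,\qquad\text{so that}\qquad \sum_{A_1}a(A_1)^2\le q^{d^2}\|g\|_2^2 .
$$
By Lemma \ref{three} and the Cauchy--Schwarz inequality,
$$
|F(C)|\le\sum_{A_1+B_1=C,\ U_{A_1}\subset U_C}a(A_1)\,a(B_1).
$$
This sum has at most $q^{4d^2}$ terms. A second application of Cauchy--Schwarz gives
\begin{equation}\label{F}
\sum_C|F(C)|^2\le q^{4d^2}\Bigl(\sum_{A_1}a(A_1)^2\Bigr)^2\le q^{6d^2}\|g\|_2^4 .
\end{equation}

Let $\mu_j=(-1)^jq^{j(j-1)/2}$. The sum of $\mu_{\dim Z}$ over all subspaces $Z$ of a vector space is $1$ for the zero space and $0$ otherwise. Applying this to $U_A\cap U_B\cap U_C$, we find
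$$
\widehat{g^2}(C)=F(C)-\sum_{j=1}^d\mu_j\sum_{Z\subset U_C,\ \dim Z=j}\widehat{(\Delta_Zg)^2}(C).
$$
The inner sum has at most $q^{2dj}$ terms. Apply Cauchy--Schwarz, with weights $2^{-j}$ in the outer sum, and then sum over $C$. Since $2^{j+1}\mu_j^2\le q^{j^2+1}\le q^{2dj}$, Parseval's identity and \eqref{F} yield
\begin{equation}\label{rec}
\|g\|_4^4\le 2q^{6d^2}\|g\|_2^4+\sum_{j=1}^dq^{4dj}\sum_{\dim Z=j}\|\Delta_Zg\|_4^4 .
\end{equation}

Let $\dim Z=j$. The induction hypothesis applies to each $D_{Z,X}g$, and $I(D_{Z,X}g)\le I(g)$. Averaging over $X$ gives
$$
\|\Delta_Zg\|_4^4\le q^{8(d-j)^2}I(g)\,\|\Delta_Zg\|_2^2 .
$$
Moreover $\sum_{\dim Z=j}\|\Delta_Zg\|_2^2\le q^{dj}\|g\|_2^2$, and $5dj+8(d-j)^2\le 8d^2-3j$. So the right-hand side of \eqref{rec} is at most
$$
q^{8d^2}\Bigl(2q^{-2}+\sum_{j\ge1}q^{-3j}\Bigr)I(g)\|g\|_2^2\le q^{8d^2}I(g)\|g\|_2^2 .\qedhere
$$
\end{proof}

\subsection{Invariant multipliers}

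It remains to bound $I(f^{\le 2r})$ for a global function $f$. Globalness is preserved by translations, and the next lemma expresses the relevant multipliers through translations.

\begin{lemma}\label{mult}
Let $Z\subset E$, $D\ge0$ and $j=D+\dim Z+2$. Let $m$ be a $G_Z$-invariant function on the tensors of rank at most $D$, with $|m|\le1$. Then there is a function $\nu$ on $\cA(E)$ such that
$$
\sum_Y|\nu(Y)|\le2q^{j^2/2},\qquad m(A)=\sum_Y\nu(Y)\chi_A(Y)\quad\text{whenever }\rk A\le D .
$$
\end{lemma}

\begin{proof}
If $\dim E'\le j$, then any function $w$ on $\cT(E')$ has an expansion
\begin{equation}\label{small}
w(B)=\sum_{Y\in\cA(E')}c(Y)\chi_B(Y),\qquad \sum_Y|c(Y)|\le q^{j^2/2}\|w\|_\infty,
\end{equation}
by Parseval and Cauchy--Schwarz. This settles the case $\dim E\le j$.

Otherwise, fix a $j$-dimensional subspace $E'$ with $Z\subset E'\subset E$. Let $\pi:E\to E'$ be a uniformly random linear map which is the identity on $Z$. On the space of $G_Z$-invariant functions on the tensors of rank at most $D$, define an operator $\Pi$ by
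$$
\Pi w(A):=\E_\pi\, w(\pi_*A).
$$
It preserves invariance, because $\pi\gamma$ has the same law as $\pi$ for $\gamma\in G_Z$. If $\pi$ is injective on $Z+U_A$, then it agrees there with an element of $G_Z$, and $w(\pi_*A)=w(A)$. Injectivity fails with probability at most $\sum_{i<D}q^{\dim Z+i-j}\le1/4$. Hence $\|\Pi-1\|\le1/2$ for the supremum norm, and $m=\Pi w$ for some $w$ with $\|w\|_\infty\le2$.

Extend $w$ by zero to higher ranks and expand its restriction to $\cT(E')$ as in \eqref{small}. Then $m(A)=\E_\pi\sum_Yc(Y)\chi_A(\pi^*Y)$ for $\rk A\le D$, which is of the required form.
\end{proof}

\begin{lemma}\label{half}
Let $r\ge1$, $d=2r$ and $\dim Z\le d$. Let $m$ be a $G_Z$-invariant function on $\cT(E)$ with $|m|\le1$ which vanishes in rank greater than $d$. If $f$ is $(r,\eps)$-global, then for every $X$
$$
\|T_mf\|^2_{X+\cA_Z}\le q^{21d^2}\eps .
$$
\end{lemma}

\begin{proof}
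For $\rk A\le d$, put
$$
N(A):=\{\phi\in Z^\circ\mid A\phi\in Z\},\qquad K(A):=A(N(A))=Z\cap A(Z^\circ).
$$
The form $A$ vanishes on $N(A)\times N(A)$. Therefore
$$
\dim K(A)\le\tfrac12\rk A\le r .
$$
The subspace $K(A)$ is constant on $G_Z$-orbits. For $K\subset Z$ with $\dim K\le r$, let $m_K$ be the product of $m$ with the indicator function of $\{K(A)=K\}$, and let $h_K=T_{m_K}f$. Then $T_mf$ is the sum of the functions $h_K$, of which there are at most $q^{d^2}$.

We first estimate $h_K$ on the large cell $X+\cA_K$. Choose $\nu$ for $m_K$ by Lemma \ref{mult}, with $D=2d$. Since $D+\dim Z+2\le4d$, we have $\sum|\nu|\le2q^{8d^2}$. Put $h=\sum_Y\nu(Y)f(\,\cdot+Y)$. If $\rk(A/K)\le d$, then $\rk A\le2d$ by \eqref{ranks}. So, by \eqref{restr}, the restrictions of $h$ and $h_K$ to $X+\cA_K$ have the same Fourier coefficients in rank at most $d$. The restriction of $h_K$ has no others. Since $f$ is global and $\dim K\le r$,
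\begin{equation}\label{big}
\|h_K\|_{X+\cA_K}\le\|h\|_{X+\cA_K}\le2q^{8d^2}\eps^{1/2}.
\end{equation}

We now pass to the small cell $X+\cA_Z$. Let $A$ range over the tensors of rank at most $d$ with $K(A)=K$ and with $A/Z$ fixed. We claim that $A/K$ takes at most $q^{2d^2}$ values. The space $N(A)$ is the kernel of $A/Z$, so it is fixed and has codimension at most $d$ in $Z^\circ$. The restriction of $A/K$ to $Z^\circ$ vanishes on $N(A)$, and modulo $Z$ it equals $A/Z$. This leaves at most $q^{d^2}$ possibilities for that restriction. Two tensors in $\cT(E/K)$ which agree on $Z^\circ$ differ by a tensor supported in $Z/K$, and there are at most $q^{d^2}$ of those. The claim follows.

Thus each Fourier coefficient of $h_K$ on $X+\cA_Z$ is a sum of at most $q^{2d^2}$ of its coefficients on $X+\cA_K$, and these sums involve disjoint sets of coefficients. By Cauchy--Schwarz,
$$
\|h_K\|_{X+\cA_Z}\le q^{d^2}\|h_K\|_{X+\cA_K}.
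$$
Combining this with \eqref{big} and summing over $K$, we get $\|T_mf\|_{X+\cA_Z}\le2q^{10d^2}\eps^{1/2}$. Finally, $4\le q^{d^2}$.
\end{proof}

\begin{theorem}\label{level}
Let $r\ge1$, let $f$ be an $(r,\eps)$-global function on $\cA(E)$, and let $g=f^{\le2r}$. Then $\|g\|_4^4\le q^{116r^2}\eps\|g\|_2^2$. If $f$ takes only the values $0$ and $1$, then
$$
\|g\|_2^2\le q^{39r^2}\eps^{1/3}\|f\|_2^2 .
$$
\end{theorem}

\begin{proof}
Put $d=2r$. By \eqref{flag}, Lemma \ref{half} applies to $g$ and to each of its nonzero iterated derivatives, so $I(g)\le q^{21d^2}\eps$. Proposition \ref{fourth} now gives the first inequality. For the second, put $\alpha=\|f\|_2^2$ and $w=\|g\|_2^2$. By H\"older's inequality, $w=\langle f,g\rangle\le\alpha^{3/4}\|g\|_4$. Hence $w^4\le\alpha^3q^{116r^2}\eps w$.
\end{proof}

\section{Lagrangian geometries}

Throughout this chapter $H$ is a \emph{split} space: a hyperbolic quadratic, Hermitian or (for odd $q$) alternating space of dimension $2N$ and Witt index $N\ge1$. Its parameter is $e_0\in\{0,\frac12,1\}$. Let $\cY$ be the dual polar graph on its Lagrangians, that is, on its isotropic $N$-spaces. It has valency $q^{e_0}[N]$. For isotropic $U$, the \emph{star} $\cY_U$ is the set of Lagrangians containing $U$, and $1_U$ is its indicator function. Recall from \cite[Section 9.4]{BCN} that
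\begin{equation}\label{count}
|\cY_U|=\prod_{i=0}^{N-\dim U-1}(q^{i+e_0}+1).
\end{equation}
Let $\cF_r$ be the span of the functions $1_U$ with $\dim U\le r$.

\subsection{Stars and the spectrum}

The following fact is well known, and we include its short proof.

\begin{lemma}\label{spec}
The normalized adjacency operator of $\cY$ preserves $\cF_r$, and its eigenvalues on $\cF_r^\perp$ are at most $q^{-r-1}$.
\end{lemma}

\begin{proof}
Let $\dim U=j$ and $M\in\cY$. If $U\subset M$, then $q^{e_0}[N-j]$ neighbours of $M$ contain $U$. If $\dim(U\cap M)=j-1$, then exactly one does, namely $U+(M\cap U^\perp)$. Otherwise none does. So the adjacency operator sends $1_U$ to
$$
\bigl(q^{e_0}[N-j]-[j]\bigr)1_U+\sum_{U'\subset U,\ \dim U'=j-1}1_{U'} .
$$
It therefore acts on $\cF_j/\cF_{j-1}$ by a scalar which, after division by the valency, is at most $[N-j]/[N]\le q^{-j}$. The lemma follows, since the operator is self-adjoint and $\cF_N$ contains all functions.
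\end{proof}

\subsection{Affine parts}

For $a\in\cY$, let $C_a$ be the set of Lagrangians transversal to $a$. Choose $E\in C_a$. The form on $H$ identifies $a$ with the dual (or conjugate dual) of $E$. The elements of $C_a$ are graphs of maps $E\to a$, and in this way $C_a$ is identified with $\cA(E)$, for the type of forms listed in the Introduction. (In the Hermitian case one multiplies by a scalar to pass from skew-Hermitian to Hermitian forms.)

\begin{lemma}\label{chart}
The cells of order $j$ in $C_a$ are the nonempty sets $C_a\cap\cY_U$ with $\dim U=j$. Each of them contains at least one fifth of the elements of $\cY_U$.
\end{lemma}

\begin{proof}
A subspace $U$ of the graph of $X$ is the graph of the restriction of $X$ to some $Z\subset E$. The graph of $X'$ contains $U$ exactly when $X'-X\in\cA_Z$. This proves the first assertion. In all three cases $|\cA(E/Z)|=\prod_{i=0}^{N-j-1}q^{i+e_0}$. By \eqref{count}, the proportion in question is at least $\prod_{i\ge0}(1+2^{-i})^{-1}>1/5$.
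\end{proof}

\begin{theorem}\label{lagr}
Let $r\ge1$, and let $S\subset\cY$ be a nonempty set with $|S\cap\cY_U|\le\eps|\cY_U|$ for all isotropic $U$ of dimension at most $r$. Then
$$
\theta(S)\le q^{-r-1}+q^{39r^2}(5\eps)^{1/3}.
$$
\end{theorem}

\begin{proof}
Let $f$ be the indicator function of $S$, let $g$ be its projection onto $\cF_r$, and put $\eta=q^{39r^2}(5\eps)^{1/3}$. By Lemma \ref{spec}, $\theta(S)\le q^{-r-1}+\|g\|_2^2/\|f\|_2^2$. So it suffices to prove $\|g\|_2^2\le\eta\|f\|_2^2$.

By Lemma \ref{chart}, on each $C_a$ the function $f$ is $(r,5\eps)$-global and the function $g$ has rank at most $2r$. Theorem \ref{level} gives
$$
|\langle f,g\rangle_{C_a}|\le\eta^{1/2}\|f\|_{C_a}\|g\|_{C_a}.
$$
Transversality is a regular symmetric relation on $\cY$, so a random element of a random $C_a$ is uniformly distributed in $\cY$. Averaging over $a$ and using Cauchy--Schwarz, we obtain $\|g\|_2^2=\langle f,g\rangle\le\eta^{1/2}\|f\|_2\|g\|_2$.
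\end{proof}

\section{Isotropic Grassmannians}

Let $V$ be any space from the table, and let $1\le k\le n$. Nonsingularity means that the radical of the (polar) form of $V$ contains no nonzero isotropic vector. This radical is nonzero only for parabolic spaces in even characteristic.

\subsection{The split hull}

Write $V=V_1\perp V_0$, with $V_1$ split of dimension $2k$. Choose a sesquilinear form $b$ on $V_0$ from which the given form arises as $b(v,v)$, $b+b^*$ or $b-b^t$, according to the type. The graph of $b$ is an isometric copy of $V_0$ in the split space $V_0\oplus V_0^*$ of the same type (with the conjugate dual in the Hermitian case). Thus $V$ embeds in the split space
$$
H:=V_1\perp(V_0\oplus V_0^*),\qquad \dim H=2N,\quad N=\dim V-k .
$$
From now on orthogonal complements are taken in $H$. The space $V':=V^\perp$ has dimension $N-k$, and $V\cap V'$ contains no nonzero isotropic vector. For $M\in\cY$ we have $(M\cap V)^\perp=M+V'$, whence
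$$
\dim(M\cap V)=k+\dim(M\cap V').
$$

\begin{definition}
A Lagrangian $M$ of $H$ is \emph{generic} if $M\cap V'=0$, or equivalently if $M\cap V\in\cI_k$. The \emph{lift} of $S\subset\cI_k$ is the set $\hat S$ of generic $M$ with $M\cap V\in S$.
\end{definition}

Generic Lagrangians exist: take the sum of $V_0^*$ and a Lagrangian of $V_1$. Let $G$ be the group of isometries of $H$ fixing $V'$ pointwise. It preserves $V$ and the set of generic Lagrangians.

The group $G$ is transitive on $\cI_k$ and on its directed edges. Indeed, for an edge $(L,L')$, the space $L+L'$ is the orthogonal sum of the isotropic space $L\cap L'$ and a hyperbolic plane spanned by vectors from $L$ and $L'$. Its radical is $L\cap L'$, so it meets $V'$ trivially. Hence an isometry between two such configurations extends by the identity on $V'$, and then to $H$ by Witt's theorem.

\begin{lemma}\label{walk}
For nonempty $S\subset\cI_k$ we have $\theta(\hat S)\ge(1-q^{-k})\,\theta(S)$.
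\end{lemma}

\begin{proof}
Let $M$ be a uniformly random generic Lagrangian and $M'$ a random neighbour of $M$ in $\cY$. Put $L=M\cap V$, $L'=M'\cap V$ and $P=M\cap M'$. Then $L$ is uniform in $\cI_k$, and $P$ is a uniform hyperplane of $M$. The event $L\not\subset P$ has probability $1-[N-k]/[N]\ge1-q^{-k}$.

Suppose this event occurs. A vector of $M'\cap V'$ is orthogonal to $P+L=M$, so it lies in $M\cap V'=0$. Thus $M'$ is generic. Next, $L\cap L'=L\cap P$ has dimension $k-1$. If $x\in L'\setminus L$, then $x\notin M$, so $M\cap x^\perp=P$, and $x$ is not orthogonal to $L$. Hence $(L,L')$ is an edge.

The conditional law of this edge is $G$-invariant, and so it is uniform. Writing $\alpha=|S|/|\cI_k|$, we get $\Pr[M,M'\in\hat S]\ge(1-q^{-k})\alpha\,\theta(S)$, while $\Pr[M\in\hat S]=\alpha$.
\end{proof}

\subsection{Stars and zooms}

For a zoom $\cZ=\cZ(U,W)$, let $R$ be the subspace of isotropic vectors in $W\cap W^\perp$. It contains $U$, and $W/R$ is nonsingular. For $L\in\cZ$ we have $L\cap W^\perp=L\cap R$. Put
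$$
\cZ_t:=\{L\in\cZ\mid\dim(L\cap R)=\dim U+t\}.
$$

\begin{lemma}\label{strata}
If $\cZ_0$ is nonempty, then $|\cZ|\le11|\cZ_0|$.
\end{lemma}

\begin{proof}
Let $\rho=\dim R/U$ and $l=k-\dim U$, and let $i_j$ be the number of isotropic $j$-spaces in $W/R$. Choosing $L\cap R$, then $(L+R)/R$, and then $L$, we find
$$
|\cZ_t|=\binom\rho t_q\, i_{l-t}\,q^{(l-t)(\rho-t)} .
$$
Since $i_l>0$, every isotropic $(l-t)$-space lies in an isotropic $l$-space, so $i_{l-t}\le\binom lt_qi_l$. Therefore
$$
|\cZ_t|/|\cZ_0|\le16\,q^{t(\rho-t)+t(l-t)-t(l+\rho-t)}=16q^{-t^2},
$$
and $1+16\sum_{t\ge1}2^{-t^2}<11$.
\end{proof}

\begin{lemma}\label{lift}
If $S\subset\cI_k$ is $(r,\eps)$-pseudorandom, then $|\hat S\cap\cY_T|\le11\eps|\cY_T|$ for every isotropic $T\subset H$ of dimension at most $r$.
\end{lemma}

\begin{proof}
We may assume that $\cY_T$ contains a generic Lagrangian. Put $U=T\cap V$ and $W=T^\perp\cap V$. Then $W$ has codimension at most $r$ in $V$, and $W^\perp=T+V'$.

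Let $M\in\cY_T$ be generic and $L=M\cap V$. Clearly $L\in\cZ:=\cZ(U,W)$. If $x=y+v'\in L$ with $y\in T$ and $v'\in V'$, then $v'\in M\cap V'=0$, and so $x\in U$. Thus $L\cap W^\perp=U$, that is, $L\in\cZ_0$.

Now let $L_1,L_2\in\cZ_0$. Choose a linear isomorphism $L_1\to L_2$ which is the identity on $U$. Together with the identity of $W^\perp$ it defines an isometry $L_1+W^\perp\to L_2+W^\perp$. By Witt's theorem this extends to an element of $G$ fixing $T$. Consequently the map $M\mapsto M\cap V$, from the generic elements of $\cY_T$ to $\cZ_0$, has fibres of equal size. By Lemma \ref{strata},
$$
\frac{|\hat S\cap\cY_T|}{|\cY_T|}\le\frac{|S\cap\cZ_0|}{|\cZ_0|}\le11\,\frac{|S\cap\cZ|}{|\cZ|}\le11\eps .\qedhere
$$
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lift}, Theorem \ref{lagr} applies to $\hat S$ with $11\eps$ in place of $\eps$. Together with Lemma \ref{walk} this gives
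$$
(1-q^{-k})\,\theta(S)\le\theta(\hat S)\le q^{-r-1}+q^{39r^2}(55\eps)^{1/3},
$$
and $55^{1/3}<4\le q^{2r^2}$.
\end{proof}

\subsection{Sharpness, and the down-up walk}

\begin{proposition}\label{sharp}
Let $k\ge r+1$, and let $S$ be the set of all $L\in\cI_k$ containing a fixed isotropic space $U_1$ of dimension $r+1$. Then $S$ is $(r,q^{r+1-k})$-pseudorandom, and $\theta(S)=[k-r-1]/[k]$, which tends to $q^{-r-1}$ as $k\to\infty$.
\end{proposition}

\begin{proof}
For a random neighbour $L'$ of $L$, the space $L\cap L'$ is a uniform hyperplane of $L$. This gives the value of $\theta(S)$.

Let $\cZ(U,W)$ be a zoom of order at most $r$ which meets $S$. Since $W\subset V\cap R^\perp$ and $R\cap V'=0$, we have $\dim R\le r$. Choose $x\in U_1\setminus R$. The Witt index $n'$ of $W/R$ is at least $k-r$. Isometries of $W/R$ lift to isometries of $W$ fixing $R$, which preserve the zoom, and they are transitive on the isotropic points of $W/R$. There are more than $[n']q^{n'-1}$ such points, and each $(L+R)/R$ contains at most $[n']$ of them. So the proportion of $L$ in the zoom with $x\in L+R$ is at most $q^{1-n'}\le q^{r+1-k}$.
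\end{proof}

The \emph{down-up walk} passes from $L$ to a random hyperplane of $L$, and from there to a random element of $\cI_k$ containing this hyperplane. Let $\theta^{\downarrow}(S)$ be the corresponding probability of staying in $S$.

\begin{corollary}
Under the hypotheses of the Main Theorem,
$$
\theta^\downarrow(S)\le\frac{q^{-r-1}+q^{41r^2}\eps^{1/3}}{1-q^{-k}}+q^{-(n-k+e)} .
$$
\end{corollary}

\begin{proof}
The elements of $\cI_k$ containing a given isotropic $(k-1)$-space are the points of a polar space of rank $j=n-k+1$. Our graph induces on them the non-collinearity graph. This has valency $q^{2j-2+e}$ and least eigenvalue $-q^{j-1}$ (see \cite[Section 2.2]{BVM}; for $j=1$ it is complete). So if $S$ has density $\beta$ among these points, a random edge between them has both ends in $S$ with probability at least $\beta^2-q^{-(j-1+e)}\beta$. Averaging over the $(k-1)$-space gives $\theta(S)\ge\theta^\downarrow(S)-q^{-(n-k+e)}$.
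\end{proof}

\section{The classical groups}

Let $V$ be a space from the table whose (polar) form is nondegenerate, and let $\Gamma$ be its isometry group. We join $g,g'\in\Gamma$ if $g-g'$ has rank one. This is the Cayley graph generated by all reflections and transvections, including quasi-reflections in the unitary case.

\begin{theorem}
Let $r\ge1$, and let $S\subset\Gamma$ be a nonempty set with density at most $\eps$ in every set $\{g\in\Gamma\mid g|_Z=g_0|_Z\}$, where $g_0\in\Gamma$ and $\dim Z\le r$. Then
$$
\theta(S)\le3\bigl(q^{-r-1}+q^{40r^2}\eps^{1/3}\bigr).
$$
\end{theorem}

\begin{proof}
Let $H=V\perp V^-$, where $V^-$ is $V$ with the opposite form. The space $H$ is split. Taking graphs identifies $\Gamma$ with the set of Lagrangians that meet $0\oplus V^-$ trivially (cf.\ \cite{BK,Ner}), and our Cayley graph is the induced subgraph of $\cY$. A star $\cY_U$ with $\dim U\le r$ meets $\Gamma$ either in the empty set or in one of the sets in the hypothesis. So Theorem \ref{lagr} applies to $S\subset\cY$.

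It remains to see that at least a third of the neighbours in $\cY$ of any $g\in\Gamma$ lie in $\Gamma$. The hyperplanes of the graph of $g$ are the graphs of $g|_{v^\perp}$, for the points $\langle v\rangle$ of $V$. Each gives rise to $q^{e_0}$ neighbours. If one of these is not in $\Gamma$, it contains an isotropic vector $(0,y)\neq0$ with $y\perp g(v^\perp)$. Then $y\in\langle gv\rangle$, so $v$ is isotropic and that neighbour is unique. If $e_0>0$, at least half of all neighbours therefore lie in $\Gamma$. In the quadratic case, the proportion of isotropic points is $[n](q^{n-1+e}+1)/[\dim V]\le2/3$. The claim follows, and $5^{1/3}<q^{r^2}$.
\end{proof}

\section{Towards optimal bounds}

The threshold $q^{-r-1}$ and the order $r$ of the zooms in the Main Theorem are exact. The error term $q^{41r^2}\eps^{1/3}$ has not been optimized, and we do not know its true size. In particular, we do not know whether $\theta(S)\ge\delta$ forces density $\delta^{O(1)}$ in a zoom of order $O(1+\log_q(1/\delta))$. Our argument also depends on the presence of affine parts of positive density, so it does not apply to sparse expanding families of subspaces.

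\end{document}
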